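\documentclass[a4paper,11pt]{article}
\usepackage[all,cmtip]{xy}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\itemtitle}{}
\newtheorem{titled}[theorem]{\itemtitle}
\newenvironment{des}[1]{\renewcommand{\itemtitle}{#1}\begin{titled}}{\end{titled}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fmod}{\mathsf{mod}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\Lay}{\mathsf{Lay}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Pf}{\mathcal{P}^{\mathrm{fin}}}
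\newcommand{\Gf}{\mathcal{GP}^{\mathrm{fin}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FPD}{FPD}
\DeclareMathOperator{\fpd}{fpd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gpd}{Gpd}

\title{Contravariant Finiteness and the First Finitistic Dimension Conjecture over Left Artinian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pf_\infty$ and $\Gf_\infty$ be the classes of finitely generated modules of finite projective and of finite Gorenstein projective dimension. Over a left artinian ring, contravariant finiteness of either class is known to make the little finitistic dimension finite. We prove that it also forces every module of finite projective dimension to be a direct limit of modules in $\Pf_\infty$, so that the big and little finitistic dimensions agree. This was known for Artin algebras. We also determine how the two hypotheses are related. If the simple modules have finitely generated injective envelopes, then $\Gf_\infty$ is contravariantly finite exactly when both $\Pf_\infty$ and the class of finitely generated Gorenstein projective modules are. For general artinian rings this equivalence is false.

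\medskip
\noindent{\footnotesize\textbf{Keywords:} Artinian ring; Contravariant finiteness; Cotorsion pair; Direct limit; Finitistic dimensions; Gorenstein projective dimension.}
\end{abstract}

\section*{Introduction}

Let $\cP_\infty$ be the class of modules of finite projective dimension over a ring $\Lambda$, and let $\Pf_\infty$ consist of its finitely generated members. The \emph{big} and \emph{little finitistic dimensions}
\[ \FPD(\Lambda)=\sup\{\pd M\mid M\in\cP_\infty\},\qquad \fpd(\Lambda)=\sup\{\pd M\mid M\in\Pf_\infty\} \]
are the subject of two problems recorded by Bass~\cite{Bass}:
\begin{description}
\item[First conjecture:] $\FPD(\Lambda)=\fpd(\Lambda)$.
\item[Second conjecture:] $\fpd(\Lambda)<\infty$.
\end{description}
Huisgen-Zimmermann~\cite{HZ} disproved the first for finite dimensional algebras, and a finite dimensional counterexample to the second is given in the recent preprint~\cite{OpenAI}. One therefore looks for conditions under which they hold. Auslander and Reiten~\cite{AR} showed that an Artin algebra satisfies the second conjecture if $\Pf_\infty$ is contravariantly finite. Their theorem has been developed in three directions.
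\begin{enumerate}
\item[(I)] For Artin algebras, Huisgen-Zimmermann and Smal\o~\cite{HZS} deduced from the same hypothesis that $\cP_\infty=\varinjlim\Pf_\infty$, and hence the first conjecture. Angeleri H\"ugel and Trlifaj~\cite{AT} recovered this by tilting theory and showed that $\cP_\infty$ is the left half of the cotorsion pair generated by $\Pf_\infty$.
\item[(II)] For left artinian rings, Trlifaj~\cite{Trl} proved that the hypothesis implies the second conjecture.
\item[(III)] Moradifar and \v{S}aroch~\cite{MS} considered the class $\Gf_\infty$ of finitely generated modules of finite Gorenstein projective dimension. Over a left artinian ring, they derived the second conjecture from its contravariant finiteness. Over an Artin algebra, they proved that contravariant finiteness passes from $\Gf_\infty$ to $\Pf_\infty$. They obtained the converse assuming that the class $\Gf_0$ of finitely generated Gorenstein projective modules is contravariantly finite.
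\end{enumerate}
Thus the first conjecture is reached in these works only for Artin algebras. The proofs use a finitely generated injective cogenerator and the pure-injectivity of finitely generated modules. Neither is available over a general left artinian ring.

\paragraph{Main Problem and Summary of Results.}
We ask whether the first conjecture follows over every left artinian ring, and what the exact relation between the two hypotheses is. The answers are collected in the following diagram, where $\Lambda$ is left artinian and ``c.f.'' means contravariantly finite.
\[
\xymatrix@C=4pc{
{\boxed{\text{$\Pf_\infty$ and $\Gf_0$ are c.f.}}} \ar@<0.8ex>@{=>}[r] \ar@{=>}[d] &
{\boxed{\text{$\Gf_\infty$ is c.f.}}} \ar@<0.8ex>@{=>}[l]^-{(*)} \ar@{=>}[d] \\
{\boxed{\text{$\Pf_\infty$ is c.f.}}} \ar@{=>}[r] &
{\boxed{\begin{array}{c}\cP_\infty=\varinjlim\Pf_\infty={}^\perp\big((\Pf_\infty)^\perp\big)\\[2pt] \FPD(\Lambda)=\fpd(\Lambda)<\infty\end{array}}}
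}
\]
The arrow $(*)$ assumes that the simple modules have finitely generated injective envelopes, as they do over Artin algebras. The other arrows need no further assumption.

The two arrows into the lower right corner are cases of our main result, Theorem~\ref{thm:main}. It requires only that \emph{some} resolving class between $\Pf_\infty$ and $\Gf_\infty$ be contravariantly finite, and it has a version for each bound on the dimension. The top row is Theorem~\ref{thm:compare}, which also gives a necessary and sufficient condition for contravariant finiteness of $\Gf_\infty$ over every left artinian ring. In particular, the assumption on $\Gf_0$ in~(III) is necessary. Example~\ref{ex:artinian} is a two-sided artinian ring over which $\Gf_\infty$ is contravariantly finite and $\Pf_\infty$ is not. So $(*)$ fails in general, and the Gorenstein case of the main theorem cannot be reduced to the classical one. Example~\ref{ex:noetherian} shows that the main theorem does not extend to noetherian rings.

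After the preliminaries in Section~1, we prove the key result in Section~2: over a left artinian ring, every contravariantly finite resolving class $\cX$ satisfies ${}^\perp(\cX^\perp)=\varinjlim\cX$. For Artin algebras this is due to Krause and Solberg~\cite{KS}; see also~\cite[Section~5]{AST}. Section~3 contains the applications and the examples.

\section{Preliminaries}

\begin{des}{Conventions}\label{conv}
Unless stated otherwise, $\Lambda$ is a left artinian ring and modules are left modules. We fix representatives $S_1,\dots,S_r$ of the simple modules, and an integer $\ell$ such that the $\ell$-th power of the radical is zero. The class of finitely generated modules is $\fmod(\Lambda)$; these modules are finitely presented and of finite length. We put $\cC^{\mathrm{fin}}=\cC\cap\fmod(\Lambda)$. The direct summands of direct sums (respectively, finite direct sums) of copies of $U$ form the class $\Add(U)$ (respectively, $\add(U)$). The direct limits of modules in $\cC$ form the class $\varinjlim\cC$. Perpendicular classes are taken among all modules:
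\[ \cC^\perp=\{M\mid\Ext^1_\Lambda(\cC,M)=0\},\qquad {}^\perp\cC=\{M\mid\Ext^1_\Lambda(M,\cC)=0\}. \]

A \emph{resolving class} is a subclass of $\fmod(\Lambda)$ that contains $\Lambda$ and is closed under direct summands, extensions and kernels of epimorphisms. If $\cX$ is resolving, then $\cX^\perp$ is closed under direct sums, extensions and cokernels of monomorphisms, and $\Ext^i_\Lambda(A,B)=0$ for $i\ge1$, $A\in{}^\perp(\cX^\perp)$ and $B\in\cX^\perp$.

The modules of projective dimension at most $n$ form the class $\cP_n$. Since flat $\Lambda$-modules are projective, $\cP_n$ is closed under direct limits for $n<\infty$.
\end{des}

\begin{des}{Filtrations and Direct Limits}\label{filt}
Let $\cX$ be resolving. A module $A$ is \emph{$\cX$-filtered} if it is the union of a continuous well-ordered chain $(A_\alpha)$ with $A_0=0$ and $A_{\alpha+1}/A_\alpha\in\cX$. Call a submodule $X$ of such a module \emph{admissible} if $X\in\cX$ and $A/X$ is $\cX$-filtered. By the Hill Lemma~\cite[Theorem~7.10]{GT}, every finite subset of $A$ lies in an admissible submodule. In particular, $A\in\varinjlim\cX$.

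By a theorem of Lenzing~\cite{Len}, $M\in\varinjlim\cX$ if and only if every map from a finitely generated module to $M$ factors through a module in $\cX$. Hence $\varinjlim\cX$ is closed under direct summands.

We write $M\in\Lay(M_1,\dots,M_r)$ if $M$ has a chain of submodules $0=M^0\subseteq\dots\subseteq M^\ell=M$ each of whose factors is a direct sum of copies of $M_1,\dots,M_r$. The radical series shows that every module lies in $\Lay(S_1,\dots,S_r)$.
\end{des}

\begin{des}{Purity}\label{pure}
A submodule $K\subseteq A$ is \emph{pure} if every map from a finitely generated module to $A/K$ lifts to $A$. The pure exact sequences are the direct limits of split exact sequences. We shall use the following standard property. If $K$ is pure in $A$, and $F\subseteq K$ and $F'\subseteq A$ are finitely generated with $F\subseteq F'$, then some map $F'\to K$ is the identity on $F$.
\end{des}

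\begin{des}{Gorenstein Projective Dimension}\label{GP}
A module is \emph{Gorenstein projective} if it is a cokernel in an exact complex of projective modules that stays exact under $\Hom_\Lambda(-,P)$ for all projective $P$. Resolutions by such modules define the dimension $\Gpd$, and $\GP_n$ and $\GP_\infty$ are the classes on which it is at most $n$ and finite, respectively. We need the following facts from~\cite[Section~2]{Holm}. The classes $\Gf_n$, $0\le n\le\infty$, are resolving. If $M\in\cP_\infty$, then $\Gpd M=\pd M$. If $M\in\GP_\infty$ and $n<\infty$, then
\[ \Gpd M\le n\iff\Ext^{>n}_\Lambda(M,\cP_0)=0\iff\Ext^{>n}_\Lambda(M,\cP_\infty)=0 . \]
Moreover, by~\cite[Lemma~1.9]{MS}, every $M\in\Gf_n$ has an exact sequence
\begin{equation}\label{eq:hull}
0\to M\to P\to G\to0\qquad\text{with $P\in\Pf_n$ and $G\in\Gf_0$.}
\end{equation}
\end{des}

\begin{des}{Approximations and Cotorsion Pairs}\label{approx}
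Let $\cX$ be resolving. An \emph{$\cX$-precover} of $M$ is a map $X\to M$ with $X\in\cX$ through which all maps from modules in $\cX$ to $M$ factor. It is surjective, since $\Lambda\in\cX$, and it is called \emph{special} if its kernel lies in $\cX^\perp$. The class $\cX$ is \emph{contravariantly finite} if every finitely generated module has an $\cX$-precover. A precover with $X$ of least length is right minimal by Fitting's Lemma, so it is special by Wakamatsu's Lemma~\cite[Lemma~5.13]{GT}.

For any resolving class $\cX$, the theorem of Eklof and Trlifaj~\cite[Theorem~6.11 and Corollary~6.13]{GT} provides, for every module $M$, exact sequences
\begin{equation}\label{eq:ET}
0\to M\to B\to C\to0\qquad\text{and}\qquad 0\to B'\to C'\to M\to0
\end{equation}
with $B,B'\in\cX^\perp$ and with $C,C'$ both $\cX$-filtered. The class ${}^\perp(\cX^\perp)$ consists of the direct summands of $\cX$-filtered modules. In particular,
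\begin{equation}\label{eq:easy}
{}^\perp(\cX^\perp)\subseteq\varinjlim\cX .
\end{equation}
\end{des}

We close this section with two familiar constructions. The first is Salce's argument, and the second goes back to~\cite[Section~3]{AR}.

\begin{lemma}\label{lem:salce}
Let $\cX$ be a contravariantly finite resolving class, and let $N$ be a submodule of a finitely generated module $V\in\cX^\perp$. Then there is an exact sequence $0\to N\to B\to X\to0$ in $\fmod(\Lambda)$ with $B\in\cX^\perp$ and $X\in\cX$.
\end{lemma}

\begin{proof}
Take a special precover $X\to V/N$, with kernel $K$, and let $B$ be its pullback along $V\to V/N$. There are exact sequences $0\to N\to B\to X\to0$ and $0\to K\to B\to V\to0$. The second gives $B\in\cX^\perp$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $\cX$ be resolving, and let $X_i\to M_i$ be special $\cX$-precovers with kernels $K_i$ for $1\le i\le r$. Every $M\in\Lay(M_1,\dots,M_r)$ has an exact sequence
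\[ 0\to K\to A\to M\to0 \]
with $A\in\Lay(X_1,\dots,X_r)$ and $K\in\Lay(K_1,\dots,K_r)$. In particular, $A$ is $\cX$-filtered and $K\in\cX^\perp$.
\end{lemma}

\begin{proof}
For a single layer, take direct sums. For the inductive step, let $0\to M'\to M\to M''\to0$ be exact, and suppose that epimorphisms $A'\to M'$ and $A''\to M''$ have been constructed, with kernels $K'$ and $K''$. Pulling back along $A''\to M''$ gives a class in $\Ext^1_\Lambda(A'',M')$. Since $\Ext^2_\Lambda(A'',K')=0$, this class comes from an extension $0\to A'\to A\to A''\to0$. By the Snake Lemma, the resulting map $A\to M$ is onto and its kernel $K$ fits into $0\to K'\to K\to K''\to0$.
\end{proof}

\section{Contravariant finiteness of resolving classes}

Our aim is to reverse the inclusion~\eqref{eq:easy} when $\cX$ is contravariantly finite. This amounts to splitting a certain pure exact sequence. As in~\cite{HZS}, we compare it with a monomorphism between direct sums of relative injective modules. The next two lemmas allow us to do so without an injective cogenerator of finite length and without pure-injectivity. Part~(i) of the first is known (compare~\cite{AS}); we include the short proof.

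\begin{lemma}\label{lem:split}
Let $U$ be a finitely generated module.
\begin{enumerate}
\item Every pure submodule of a module in $\Add(U)$ is a direct summand.
\item If $K\in\Add(U)$ and $W$ is a direct sum of finitely generated modules, then every pure monomorphism $f\colon K\to W$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): It suffices to treat a pure submodule $N$ of $E=U^{(I)}$. The ring $\Gamma=\End_\Lambda(U)$ is semiprimary, because $U$ has finite length. The functor $H=\Hom_\Lambda(U,-)$ commutes with direct limits, so
\[ 0\to H(N)\to H(E)\to H(E/N)\to0 \]
is a pure exact sequence of right $\Gamma$-modules with free middle term. Thus $H(E/N)$ is flat, hence projective, and the sequence splits. Therefore $H(N)\otimes_\Gamma U\to H(E)\otimes_\Gamma U\cong E$ is a split monomorphism. Its image is the sum of the images of all maps $U\to N$. This sum equals $N$: an element $x\in N$ lies in a finite subsum $U^m$ of $E$, and by~\ref{pure} some map $U^m\to N$ fixes $x$.

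Part (ii): Write $W=W'\oplus W''$, where $W'\in\Add(U)$ and $W''$ is a direct sum of finitely generated indecomposable modules that are not in $\add(U)$. Let $f'$ and $f''$ be the components of $f$. By the Crawley--J\'onsson--Warfield theorem~\cite[Theorem~26.5]{AF}, $K$ is a direct sum of modules in $\add(U)$. Let $K_0$ be a finite subsum, and choose finite subsums $W_0'$ and $W_0''$ with $f(K_0)\subseteq W_0'\oplus W_0''$. Using~\ref{pure} and the projection $K\to K_0$, we find $p'\colon W_0'\to K_0$ and $p''\colon W_0''\to K_0$ with
\[ p'f'|_{K_0}+p''f''|_{K_0}=1_{K_0}. \]
The modules $K_0$ and $W_0''$ have no common indecomposable summand, so the second term lies in the radical of $\End_\Lambda(K_0)$. Hence the first term is invertible, and $f'|_{K_0}$ is a split monomorphism. Passing to the direct limit over $K_0$, we see that $f'$ is a pure monomorphism. It splits by~(i), and then so does $f$.
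\end{proof}

\begin{lemma}\label{lem:envelope}
Let $\cX$ be a contravariantly finite resolving class and put $\cW=\cX\cap\cX^\perp$. For every $\cX$-filtered module $A$ there is a map $\rho\colon A\to W$, with $W$ a direct sum of modules in $\cW$, such that every map from $A$ to a module in $\cW$ factors through $\rho$.
\end{lemma}

\begin{proof}
Suppose first that $A\in\cX$. Let $N$ be the intersection of the kernels of all maps from $A$ to modules in $\cW$. Since $A$ has finite length, finitely many of these maps suffice, so $A/N$ embeds in a module in $\cW$. Lemma~\ref{lem:salce} gives an exact sequence
\[ 0\to A/N\to B\to X\to0 \]
with $B\in\cX^\perp$ finitely generated and $X\in\cX$. Take a special $\cX$-precover $W\to B$. Then $W\in\cW$, and the composite $A\to A/N\to B$ lifts to $\rho\colon A\to W$. A map $A\to V$ with $V\in\cW$ factors through $A/N$. It then extends to $B$, as $\Ext^1_\Lambda(X,V)=0$, and so it factors through $\rho$.

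In general, let $(A_\alpha)$ be an $\cX$-filtration of $A$, with projections $\pi_\alpha\colon A_{\alpha+1}\to X_\alpha=A_{\alpha+1}/A_\alpha$. Choose $a_\alpha\colon X_\alpha\to W_\alpha$ as in the first paragraph, and put $W_{<\alpha}=\bigoplus_{\beta<\alpha}W_\beta$. We define compatible maps $\rho_\alpha\colon A_\alpha\to W_{<\alpha}$ by recursion, taking unions at limit ordinals. Since $W_{<\alpha}\in\cX^\perp$, the map $\rho_\alpha$ extends to $\tilde\rho_\alpha\colon A_{\alpha+1}\to W_{<\alpha}$, and we set
\[ \rho_{\alpha+1}=(\tilde\rho_\alpha,\ a_\alpha\pi_\alpha)\colon A_{\alpha+1}\to W_{<\alpha}\oplus W_\alpha . \]
Let $\rho\colon A\to W=\bigoplus_\alpha W_\alpha$ be the union of these maps.

Given $g\colon A\to V$ with $V\in\cW$, we construct compatible maps $q_\alpha\colon W_{<\alpha}\to V$ with $q_\alpha\rho_\alpha=g|_{A_\alpha}$, again taking unions at limit ordinals. If $q_\alpha$ is defined, then $g|_{A_{\alpha+1}}-q_\alpha\tilde\rho_\alpha$ vanishes on $A_\alpha$. It therefore equals $ha_\alpha\pi_\alpha$ for some $h\colon W_\alpha\to V$, and we put $q_{\alpha+1}=(q_\alpha,h)$. The union $q$ of these maps satisfies $q\rho=g$.
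\end{proof}

\begin{theorem}\label{thm:lim}
Let $\Lambda$ be a left artinian ring and $\cX$ a contravariantly finite resolving class. Then
\[ {}^\perp(\cX^\perp)=\varinjlim\cX . \]
If $A_i\to S_i$ are special $\cX$-precovers of the simple modules, this class consists of the direct summands of the modules in $\Lay(A_1,\dots,A_r)$.
\end{theorem}

\begin{proof}
In view of~\eqref{eq:easy}, it suffices to show that each $M\in\varinjlim\cX$ is a direct summand of a module in $\Lay(A_1,\dots,A_r)$. Let $K_i$ be the kernel of $A_i\to S_i$, and choose special $\cX$-precovers $U_i\to K_i$. The modules $U_i$ belong to $\cW=\cX\cap\cX^\perp$, and so does $U=\bigoplus_iU_i$. Two applications of Lemma~\ref{lem:layers} give exact sequences
\[ 0\to K\to A\to M\to0,\qquad 0\to K'\to E\to K\to0 \]
with $K,K'\in\cX^\perp$, $A\in\Lay(A_1,\dots,A_r)$ and $E\in\Lay(U_1,\dots,U_r)$. As $\Ext^1_\Lambda(\Add(U),\Add(U))=0$, we have $E\in\Add(U)$. We regard $K$ as a submodule of $A$ and prove that it is a direct summand.

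\emph{Step 1: $K$ is pure in $A$.} A map from a finitely generated module to $M$ factors through some $X\in\cX$. It lifts to $A$ because $\Ext^1_\Lambda(X,K)=0$.

\emph{Step 2: $K\in\Add(U)$.} A finitely generated submodule $F\subseteq K$ lies in an admissible submodule $X$ of $A$. By Step~1 and~\ref{pure}, the inclusion $F\to K$ factors through $X$. It lifts to $E$ because $\Ext^1_\Lambda(X,K')=0$. Thus $K'$ is pure in $E$, and Lemma~\ref{lem:split}(i) shows that $K$ is a direct summand of $E$.

\emph{Step 3: the inclusion $K\to A$ splits.} Take $\rho\colon A\to W$ as in Lemma~\ref{lem:envelope}. Write $K$ as a direct sum of modules in $\add(U)$, and let $K_0$ be a finite subsum. Choose an admissible submodule $X\subseteq A$ containing $K_0$. By~\ref{pure} and the projection $K\to K_0$, there is a retraction $X\to K_0$. It extends to a retraction $A\to K_0$, since $A/X$ is $\cX$-filtered and $K_0\in\cX^\perp$. This retraction factors through $\rho$, since $K_0\in\cW$. Hence $\rho|_{K_0}$ is a split monomorphism for every $K_0$, and $\rho|_K$ is a pure monomorphism. By Lemma~\ref{lem:split}(ii), there is $s\colon W\to K$ with $s\rho|_K=1_K$. So $s\rho$ is a retraction of $A$ onto $K$.
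\end{proof}

\begin{remark}
Among left noetherian rings, the equality in Theorem~\ref{thm:lim} characterizes the left artinian ones. Indeed, for $\cX=\Pf_0$ it says that flat modules are projective, and a left noetherian left perfect ring is left artinian.
\end{remark}

\section{Contravariant finiteness of $\Gf_\infty$}

We now apply Theorem~\ref{thm:lim} to the finitistic dimensions. As in~\cite[Theorem~2.1]{MS}, it is convenient to work with a resolving class $\cL$ and its part of finite projective dimension:
\begin{equation}\label{eq:setting}
\Gf_0\subseteq\cL\subseteq\Gf_\infty,\qquad \cY=\cL\cap\cP_\infty .
\end{equation}
The class $\cY$ is again resolving. The main examples are $\cL=\Gf_n$ and $\cY=\Pf_n$ for $0\le n\le\infty$.

\begin{lemma}\label{lem:LY}
In the setting~\eqref{eq:setting}, the following hold.
\begin{enumerate}
\item Every $L\in\cL$ has an exact sequence $0\to L\to Y\to G\to0$ with $Y\in\cY$ and $G\in\Gf_0$.
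\item $\cY^\perp\cap\cP_\infty\subseteq\cL^\perp$.
\item Let $\cX$ be a contravariantly finite resolving class with $\cY\subseteq\cX\subseteq\cL$, and let $A_i\to S_i$ be special $\cX$-precovers. Then $d=\max_i\Gpd A_i$ is finite and equals $\sup\{\pd Y\mid Y\in\cY\}$. Moreover, $\varinjlim\cY\subseteq\cP_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), use~\eqref{eq:hull} and the closure of $\cL$ under extensions. For~(ii), let $B\in\cY^\perp\cap\cP_\infty$. The sequence in~(i) places $\Ext^1_\Lambda(L,B)$ between $\Ext^1_\Lambda(Y,B)=0$ and $\Ext^2_\Lambda(G,B)=0$.

In~(iii), $d$ is finite because $A_i\in\Gf_\infty$. Every $Y\in\cY$ is a direct summand of a module in $\Lay(A_1,\dots,A_r)$. Hence $\Ext^{>d}_\Lambda(Y,\cP_0)=0$, and $\pd Y=\Gpd Y\le d$. Conversely, applying~(i) to $A_i$ gives $Y\in\cY$ with $\Gpd A_i\le\pd Y$. The last assertion follows from~\ref{conv}.
\end{proof}

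The next lemma supplies the inductive step in the main theorem.

\begin{lemma}\label{lem:step}
Let $m<\infty$ and $M\in\cP_m$. Suppose that $0\to N\to P\to M\to0$ is exact, with $P$ free and $N\in{}^\perp\big((\Pf_m)^\perp\big)$. Then $M\in\varinjlim\Pf_m$.
\end{lemma}

\begin{proof}
The module $N$ is a direct summand of a $\Pf_m$-filtered module. Let $F'$ be the direct sum of countably many copies of that module, so that $N\oplus F'\cong F'$. Adding $F'$ to the first two terms of the given sequence produces an exact sequence
\[ 0\to F'\to F\to M\to0 \]
in which $F'$ and $F$ are $\Pf_m$-filtered. Consider the pairs $(X',X)$ such that $X'$ is admissible in $F'$, $X$ is admissible in $F$, and $X'\subseteq X$. By~\ref{filt} they form a directed set, and $M=\varinjlim X/X'$.

All $\Pf_m$-filtered modules lie in $\cP_m$. The module $F/X'$ has the submodule $F'/X'$ with quotient $M$, so it lies in $\cP_m$ too. Finally, $X/X'$ is the kernel of the epimorphism $F/X'\to F/X$ between modules in $\cP_m$. Hence $X/X'\in\Pf_m$.
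\end{proof}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a left artinian ring and $0\le n\le\infty$. Suppose that there is a contravariantly finite resolving class $\cX$ with $\Pf_n\subseteq\cX\subseteq\Gf_n$. Then
\[ \cP_n=\varinjlim\Pf_n={}^\perp\big((\Pf_n)^\perp\big). \]
If $n=\infty$ and $A_i\to S_i$ are special $\cX$-precovers of the simple modules, then
\[ \FPD(\Lambda)=\fpd(\Lambda)=\max_{1\le i\le r}\Gpd A_i<\infty . \]
In particular, both finitistic dimension conjectures hold for $\Lambda$ if $\Gf_\infty$ or $\Pf_\infty$ is contravariantly finite.
\end{theorem}

\begin{proof}
Put $\cL=\Gf_n$ and $\cY=\Pf_n$, and let $d$ be as in Lemma~\ref{lem:LY}(iii). Then $d\le n$, and $\cY=\Pf_m$ whenever $d\le m\le n$. We have
\begin{equation}\label{eq:chain}
{}^\perp(\cY^\perp)\subseteq\varinjlim\cY\subseteq\cP_d\subseteq\cP_n .
\end{equation}
We prove by induction on $\pd M$ that every $M\in\cP_n$ lies in ${}^\perp(\cY^\perp)$. This is clear for projective $M$. Otherwise, take an exact sequence $0\to N\to P\to M\to0$ with $P$ free. By induction, $N\in{}^\perp(\cY^\perp)$. Lemma~\ref{lem:step} with $m=\max\{d,\pd M\}$, followed by Theorem~\ref{thm:lim}, gives
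\[ M\in\varinjlim\cY\subseteq\varinjlim\cX={}^\perp(\cX^\perp). \]
By~\eqref{eq:ET}, there is an exact sequence $0\to B\to C\to M\to0$ in which $C$ is $\cY$-filtered and $B\in\cY^\perp$. Both $C$ and $M$ have finite projective dimension, and hence so does $B$. Lemma~\ref{lem:LY}(ii) now gives $B\in\cL^\perp\subseteq\cX^\perp$. The sequence therefore splits, and $M\in{}^\perp(\cY^\perp)$.

Thus all inclusions in~\eqref{eq:chain} are equalities. For $n=\infty$ we obtain $\FPD(\Lambda)\le d$, while $d=\fpd(\Lambda)$ by Lemma~\ref{lem:LY}(iii).
\end{proof}

We turn to the relation between the two hypotheses. The following proposition extends the implication (i)$\Rightarrow$(iii) of~\cite[Theorem~2.1]{MS}, which is the case where $\Lambda$ is an Artin algebra and $\cX=\cL$. The second half of its proof is the approximation argument of Auslander and Buchweitz~\cite{AB}.

\begin{prop}\label{prop:descent}
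Assume that the simple modules have finitely generated injective envelopes. In the setting~\eqref{eq:setting}, if some resolving class $\cX$ with $\cY\subseteq\cX\subseteq\cL$ is contravariantly finite, then so is $\cY$.
\end{prop}

\begin{proof}
Let $d$ be as in Lemma~\ref{lem:LY}(iii). We first show that every $Y\in\cY$ has an exact sequence
\begin{equation}\label{eq:inj}
0\to Y\to W\to Y'\to0\qquad\text{with $W\in\cY\cap\cY^\perp$ and $Y'\in\cY$.}
\end{equation}
The injective envelope of $Y$ is finitely generated. So Lemma~\ref{lem:salce} gives an exact sequence $0\to Y\to W\to X\to0$ with $W\in\cX^\perp$ and $X\in\cX$. Choose one with $W$ of least length; note that $W\in\cX$. By~\eqref{eq:ET}, there is also an exact sequence $0\to Y\to T\to C\to0$ in which $T\in\cY^\perp$ and $C$ is $\cY$-filtered. Then $T\in\cP_d$, so $T\in\cX^\perp$ by Lemma~\ref{lem:LY}(ii). Since $\Ext^1_\Lambda(X,T)=0=\Ext^1_\Lambda(C,W)$, there are maps $\alpha\colon W\to T$ and $\beta\colon T\to W$ that are the identity on $Y$.

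Fitting's Lemma gives $W=W_1\oplus W_2$, with $\beta\alpha$ invertible on $W_1$ and nilpotent on $W_2$. We have $Y\subseteq W_1$ and $X\cong W_1/Y\oplus W_2$, so $W_2=0$ by minimality. Thus $W$ is a direct summand of $T$. Consequently $W$ and $X$ have finite projective dimension and belong to $\cY$. This proves~\eqref{eq:inj}.

For $0\le i\le d$, consider the following statement.
\begin{quote}
$(*_i)$ Every finitely generated module $N$ has an exact sequence $0\to N\to B\to Y\to0$ with $Y\in\cY$ and $\Ext^{>i}_\Lambda(\cY,B)=0$.
\end{quote}
Taking $B=N$ proves $(*_d)$. Assume $(*_i)$, and let $M$ be finitely generated. Choose an exact sequence $0\to N\to Q\to M\to0$ with $Q\in\Pf_0$, and apply $(*_i)$ to $N$. The pushout $Z$ of $B\leftarrow N\to Q$ fits into exact sequences
\[ 0\to Q\to Z\to Y\to0,\qquad 0\to B\to Z\to M\to0 . \]
In particular, $Z\in\cY$. If $i=0$, then $Z\to M$ is a special $\cY$-precover. If $i>0$, take a sequence $0\to Z\to W\to Y'\to0$ as in~\eqref{eq:inj}. It induces $0\to M\to W/B\to Y'\to0$, and $\Ext^j_\Lambda(-,W/B)\cong\Ext^{j+1}_\Lambda(-,B)$ vanishes on $\cY$ for $j\ge i$. Hence $(*_{i-1})$ holds. Descending to $i=0$ completes the proof.
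\end{proof}

\begin{theorem}\label{thm:compare}
Let $\Lambda$ be a left artinian ring. In the setting~\eqref{eq:setting}, for instance with $\cL=\Gf_n$ and $\cY=\Pf_n$ for $0\le n\le\infty$, consider the following statements:
\begin{enumerate}
\item $\cL$ is contravariantly finite;
\item $\Gf_0$ is contravariantly finite, and every finitely generated module in $(\Gf_0)^\perp$ has a $\cY$-precover;
\item $\Gf_0$ and $\cY$ are contravariantly finite.
\end{enumerate}
Then \textup{(iii)}$\Rightarrow$\textup{(ii)}$\Leftrightarrow$\textup{(i)}. If the simple modules have finitely generated injective envelopes, then all three statements are equivalent.
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is trivial.

(i)$\Rightarrow$(ii): Let $L\to M$ be an $\cL$-precover of a finitely generated module, and take $0\to L\to Y\to G\to0$ as in Lemma~\ref{lem:LY}(i). Choose an epimorphism $Q\to Y$ with $Q\in\Pf_0$, and let $G_1\subseteq Q$ be the preimage of $L$. Then $G_1\in\Gf_0$, because $Q/G_1\cong G$. The kernel of the epimorphism $G_1\to L$ has finite projective dimension, so every map from a module in $\Gf_0$ to $L$ lifts to $G_1$. Hence $G_1\to L\to M$ is a $\Gf_0$-precover. If $M\in(\Gf_0)^\perp$, then $L\to M$ extends to a map $Y\to M$. This map is a $\cY$-precover, since $\cY\subseteq\cL$.

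(ii)$\Rightarrow$(i): Let $M$ be finitely generated, and let $G\to M$ be a special $\Gf_0$-precover with kernel $K$. By~\eqref{eq:hull}, $G$ embeds in some $Q\in\Pf_0$ with $G'=Q/G\in\Gf_0$. The module $N=Q/K$ lies in $(\Gf_0)^\perp$, because $Q$ and $K$ do, and there is an exact sequence
\[ 0\to M\to N\to G'\to0 . \]
Take a $\cY$-precover $\pi\colon Y\to N$ and put $L=\pi^{-1}(M)$. As the kernel of an epimorphism $Y\to G'$, the module $L$ belongs to $\cL$.

We claim that $L\to M$ is an $\cL$-precover. Let $f\colon L'\to M$ be a map with $L'\in\cL$, and take $0\to L'\to Y'\to G''\to0$ as in Lemma~\ref{lem:LY}(i). Since $\Ext^1_\Lambda(G'',N)=0$, the map $f$ extends to $Y'\to N$. This extension lifts to $Y'\to Y$, and the lift carries $L'$ into $L$. The claim follows.

Finally, if the simple modules have finitely generated injective envelopes, then (i) implies that $\cY$ is contravariantly finite by Proposition~\ref{prop:descent}. Together with~(ii), this gives~(iii).
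\end{proof}

We finish by showing that these theorems are sharp. First, the assumption on injective envelopes cannot be removed from Theorem~\ref{thm:compare}.

\begin{example}\label{ex:artinian}
\emph{There is a two-sided artinian ring over which $\Gf_\infty$ is contravariantly finite and $\Pf_\infty$ is not.}

Let $D\subseteq F$ be division rings such that $F$ has infinite dimension as a left $D$-space. Put
\[ H=\begin{pmatrix}F&F\\0&D\end{pmatrix},\qquad \Lambda=H[\varepsilon]/(\varepsilon^2), \]
with $\varepsilon$ central. Let $e_1,e_2,e_{12}$ be the matrix units of $H$. The module $S=He_1$ is simple and projective. Right multiplication by $e_{12}$ gives an exact sequence
\begin{equation}\label{eq:T}
0\to He_1\to He_2\to S'\to0
\end{equation}
with $S'$ simple. So $H$ is left artinian and left hereditary, and $\Lambda$ is left artinian. Any infinite field extension will do for this. By a theorem of Cohn~\cite[Section~5.9]{Cohn}, one can also choose $F$ of finite dimension as a right $D$-space, and then $\Lambda$ is two-sided artinian.

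We first check that a $\Lambda$-module $M$ which is projective over $H$ is Gorenstein projective; compare~\cite{RZ} for path algebras. The endomorphisms $\partial_\pm=\varepsilon\otimes1\pm1\otimes\varepsilon$ of the projective $\Lambda$-module $\Lambda\otimes_HM$, taken alternately, form a complex, and $\operatorname{Coker}\partial_-\cong M$. The map $1\otimes x+\varepsilon\otimes y\mapsto1\otimes y$ is an $H$-linear contracting homotopy. Since $\Hom_\Lambda(-,\Lambda^{(I)})\cong\Hom_H(-,H^{(I)})$ for every set $I$, the complex is exact and stays exact after mapping into any projective $\Lambda$-module. This proves the assertion. All submodules of free $\Lambda$-modules are projective over $H$, so every $\Lambda$-module lies in $\GP_1$. Hence $\Gf_\infty=\fmod(\Lambda)$ is contravariantly finite.

Now view $S$ as a $\Lambda$-module with $\varepsilon S=0$. Suppose that it has a $\Pf_\infty$-precover. Then it has a special one, say $0\to K\to P\to S\to0$. As $\Lambda\otimes_HS'\in\Pf_1$, we get
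\[ \Ext^1_H(S',K)\cong\Ext^1_\Lambda(\Lambda\otimes_HS',K)=0 . \]
By~\eqref{eq:T}, multiplication by $e_{12}$ is therefore a surjection $e_2K\to e_1K$, and it is $D$-linear. The space $e_2K$ has finite dimension over $D$, whereas $e_1K$ is a vector space over $F$. This forces $e_1K=0$, so $\dim_Fe_1P=\dim_Fe_1S=1$.

On the other hand, the kernel and the image of $\varepsilon$ coincide on projective $\Lambda$-modules. By the long exact homology sequence, they coincide on all modules of finite projective dimension. In particular they coincide on $e_1P$, so $\dim_Fe_1P$ is even. This contradiction shows that $\Pf_\infty$ is not contravariantly finite.
\end{example}

The two hypotheses are in fact independent.

\begin{example}
Let $k$ be a field and $R=k[x,y,z]/(x^2,y^2,yz,z^2)$. As $R$ is local artinian, $\Pf_\infty=\Pf_0$ is contravariantly finite. The ring $R$ is not Gorenstein, and $R/(x)$ is a non-free Gorenstein projective module. By~\cite{CPST}, if $\Gf_0$ is contravariantly finite over a commutative complete local ring, then the ring is Gorenstein or $\Gf_0=\Pf_0$. So $\Gf_0$ is not contravariantly finite over $R$, and by Theorem~\ref{thm:compare} neither is $\Gf_\infty$.
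\end{example}

Next, ``artinian'' cannot be weakened to ``noetherian'' in Theorem~\ref{thm:main}.

\begin{example}\label{ex:noetherian}
Let $R=k[[x,y]]/(x^2,xy)$. Its maximal ideal is $(x)\oplus(y)$, with $(x)\cong k$ and $(y)\cong R/(x)$. If $M\in\Gf_\infty$, then $\Ext^i_R(M,R)=0$ for large $i$. Dimension shifting shows that the Betti numbers of $M$ satisfy $\beta_i=\beta_{i+1}+\beta_{i+2}$ for large $i$, so they eventually vanish. As $R$ has depth zero, $M$ is free. Thus $\Gf_\infty=\Pf_\infty=\Pf_0$ is contravariantly finite and $\fpd(R)=0$. However, $R[y^{-1}]$ has projective dimension one, so $\FPD(R)\ne\fpd(R)$.
\end{example}

\begin{remark}
Finally, the conclusion $\cP_\infty=\varinjlim\Pf_\infty$ has no Gorenstein analogue, even for Artin algebras. Kimura, Mifune, Otake and Takahashi~\cite{KMOT} construct a commutative local finite dimensional algebra with $\Gf_0=\Pf_0$ and $\GP_0\ne\cP_0$. Over it, $\Gf_\infty=\Pf_0$ is contravariantly finite, but $\varinjlim\Gf_\infty=\cP_0\ne\GP_\infty$.
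\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AF} F.~W. Anderson and K.~R. Fuller, \emph{Rings and Categories of Modules}, 2nd ed., Springer, 1992.
\bibitem{AS} L. Angeleri H\"ugel and M. Saor\'in, Modules with perfect decompositions, \emph{Math. Scand.} 98 (2006), 19--43.
\bibitem{AST} L. Angeleri H\"ugel, J. \v{S}aroch and J. Trlifaj, On the telescope conjecture for module categories, \emph{J. Pure Appl. Algebra} 212 (2008), 297--310.
\bibitem{AT} L. Angeleri H\"ugel and J. Trlifaj, Tilting theory and the finitistic dimension conjectures, \emph{Trans. Amer. Math. Soc.} 354 (2002), 4345--4358.
\bibitem{AB} M. Auslander and R.-O. Buchweitz, The homological theory of maximal Cohen--Macaulay approximations, \emph{M\'em. Soc. Math. France} 38 (1989), 5--37.
\bibitem{AR} M. Auslander and I. Reiten, Applications of contravariantly finite subcategories, \emph{Adv. Math.} 86 (1991), 111--152.
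\bibitem{Bass} H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans. Amer. Math. Soc.} 95 (1960), 466--488.
\bibitem{CPST} L.~W. Christensen, G. Piepmeyer, J. Striuli and R. Takahashi, Finite Gorenstein representation type implies simple singularity, \emph{Adv. Math.} 218 (2008), 1012--1026.
\bibitem{Cohn} P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.
\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, 2012.
\bibitem{Holm} H. Holm, Gorenstein homological dimensions, \emph{J. Pure Appl. Algebra} 189 (2004), 167--193.
\bibitem{HZ} B. Huisgen-Zimmermann, Homological domino effects and the first finitistic dimension conjecture, \emph{Invent. Math.} 108 (1992), 369--383.
\bibitem{HZS} B. Huisgen-Zimmermann and S.~O. Smal\o, A homological bridge between finite and infinite dimensional representations of algebras, \emph{Algebr. Represent. Theory} 1 (1998), 169--188.
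\bibitem{KMOT} K. Kimura, Y. Mifune, Y. Otake and R. Takahashi, On strongly G-regular rings, arXiv:2608.08228.
\bibitem{KS} H. Krause and \O. Solberg, Applications of cotorsion pairs, \emph{J. London Math. Soc.} (2) 68 (2003), 631--650.
\bibitem{Len} H. Lenzing, Homological transfer from finitely presented to infinite modules, in: \emph{Abelian Group Theory}, Lecture Notes in Math. 1006, Springer, 1983, 734--761.
\bibitem{MS} P. Moradifar and J. \v{S}aroch, Finitistic dimension conjectures via Gorenstein projective dimension, arXiv:2006.02182.
\bibitem{OpenAI} OpenAI, An algebra of infinite little finitistic dimension, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{RZ} C.~M. Ringel and P. Zhang, Representations of quivers over the algebra of dual numbers, \emph{J. Algebra} 475 (2017), 327--360.
\bibitem{Trl} J. Trlifaj, Approximations and the little finitistic dimension of artinian rings, \emph{J. Algebra} 246 (2001), 343--355.
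\end{thebibliography}

\end{document}
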